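\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\tW{\widetilde{W}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Gr{\mathrm{Gr}}
\def\sgn{\mathrm{sgn}}
\def\num{\mathrm{num}}
\def\re{\operatorname{Re}}
\def\git{/\!/}
\def\e{\epsilon}

\title[Grothendieck groups of quiver moduli spaces]
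{Representations on the Grothendieck groups of quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetries of a quiver act on its moduli spaces of stable
representations. For every quiver and every dimension vector coprime to the
stability, we prove that the Grothendieck group of the moduli space has a
$\ZZ$-basis permuted by these symmetries, in which the stabilizer of each
element is the stabilizer of a vertex coloring. In particular, if
$\gcd(kn,m)=1$, then the Grothendieck group of $\Gr(k,m)^n\git\PGL_m$ is a
direct sum of Young permutation modules of $S_n$, and the character of its
cohomology is $h$-positive. The proof uses equivariant Morse theory on the
mirror of the abelian quotient, and it applies to a class of GIT quotients
of vector spaces by arbitrary connected reductive groups.
\end{abstract}

\maketitle
\tableofcontents

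\section{Introduction}

The moduli space
\[
\cM=\cM^\theta(Q,d)=\bigoplus_{a\to b}
\mathrm{Hom}(\CC^{d_a},\CC^{d_b})\ \git_\theta\ \prod_a\GL_{d_a}
\]
of representations of a quiver $Q$, constructed by King \cite{Kin},
specializes to many classical quotients, among them the space
$(\PP^{m-1})^n\git\PGL_m$ of $n$ points in projective space. It is smooth
when $d$ is \emph{$\theta$-coprime}, that is, when $\theta(d)=0$ and
$\theta(e)\ne0$ for all dimension vectors $0<e<d$. The finite group
$\Gamma_Q$ of automorphisms of $Q$ preserving $d$ and $\theta$ acts on $\cM$
and on its Grothendieck group $K_0(\cM)$. Generators of the Chow ring and
formulas for the Betti numbers have long been available \cite{ES,KW,Rei},
but they leave the following question open.

\begin{question}\label{q}
\begin{enumerate}
\item Is $K_0(\cM)$ a permutation module of $\Gamma_Q$?
\item If so, which subgroups occur as stabilizers, for instance for $S_n$
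acting on $(\PP^{m-1})^n\git\PGL_m$?
\end{enumerate}
\end{question}

\noindent By a \emph{permutation module} we mean a lattice with a
$\ZZ$-basis that the group permutes. Part (1) is the nonabelian counterpart
of a question of Merkurjev and Panin on toric varieties \cite{MP}. For
points on $\PP^1$, it is the K-theoretic part of a problem of Orlov and
Kuznetsov which was solved by Castravet and Tevelev \cite{CT2}.

We answer Question \ref{q} for all quivers. Our results are the following.
\begin{itemize}
\item (Theorem \ref{quiver}) $K_0(\cM)$ is a direct sum of modules
$\ZZ[\Gamma_Q/H]$, where each $H$ is the stabilizer of a coloring of the
vertices of $Q$.
\item (Corollary \ref{young}) If $\gcd(kn,m)=1$, then
$K_0(\Gr(k,m)^n\git\PGL_m)$ is a direct sum of Young permutation modules.
\item (Theorem \ref{main}) Let $X$ be a GIT quotient of a vector space by a
connected reductive group, such that the quotient by a maximal torus is a
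projective orbifold. Then the numerical Grothendieck group of $X$ is the
permutation module on a finite subset of $\ft/W$.
\end{itemize}
These statements concern the whole Grothendieck group, and they fail for
individual cohomology groups (Remark \ref{graded}). Whether the bases can be
lifted to invariant exceptional collections is not decided here.

We work over $\CC$. Homology has integer coefficients unless we say
otherwise.

\subsection{Permutation bases of Grothendieck groups}

If a finite group permutes the objects of a full exceptional collection, then
it permutes a basis of $K_0$. Most known permutation bases were found in this
way. The earlier results closest to ours are as follows.
\begin{enumerate}
\item For a smooth projective toric variety, Merkurjev and Panin \cite{MP}
showed that $K_0$ is a direct summand of a permutation module for the
symmetries of the fan, and asked whether it is a permutation module.
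Permutation bases were constructed for surfaces \cite{Xie}, for several
classes of Fano varieties \cite{BDM} and for Losev-Manin spaces \cite{CT1}.
\item With rational coefficients, the toric varieties of Weyl chambers were
studied by Stembridge \cite{Ste} and by Dolgachev and Lunts \cite{DL}.
\item Castravet and Tevelev \cite{CT2} constructed $S_n$-invariant full
exceptional collections on $(\PP^1)^n\git\PGL_2$ for odd $n$, and on
$\overline{\cM}_{0,n}$.
\end{enumerate}
We know of no previous result of this kind for points in $\PP^{m-1}$ with
$m\ge3$ and $n$ arbitrary, or for general quivers, even with rational
coefficients. Theorem \ref{main} includes the setting of (1) as the case of a
torus, but our concern is with nonabelian groups.

\subsection{Strategy of the proofs}

Let $X=V\git G$, and let $Y=V\git T$ be the quotient by a maximal torus. The
Weyl character formula identifies the numerical Grothendieck group of $X$
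with the image of
\begin{equation}\label{antisym}
\cA=\sum_{w\in W}\sgn(w)\,w
\end{equation}
on $K_0(Y)$, where $W$ acts by the $\rho$-shifted action (Proposition
\ref{abel}). This is a K-theoretic form of the abelianization of
Ellingsrud-Str{\o}mme \cite{ES} and Martin \cite{Mar}.

A permutation basis of $K_0(Y)$ would not be enough for our purpose. The
shifted action does not come from automorphisms of $Y$, and applying $\cA$ to
a permutation basis only gives a basis which is permuted up to sign. We prove
a sharper statement (Theorem \ref{torus}): for the shifted action,
\begin{equation}\label{key}
K_0(Y)\cong\ZZ[B]\quad\text{for a finite invariant subset }
B\subset\ft=\mathrm{Lie}\,T.
\end{equation}
The values of the product of the positive roots on $B$ then remove all the
signs, and the inclusion $B\subset\ft$ determines the stabilizers.

To prove \eqref{key}, we realize $K_0(Y)$ as a relative homology group of a
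domain in a complex torus. We compute this group again with the real part of
an invariant holomorphic Morse function. All critical points have the same
index, so they give a basis. The set $B$ consists of their Lagrange
multipliers.

The function is a small perturbation of the mirror potential of Givental
\cite{Giv} and Hori-Vafa \cite{HV}. The relation between its relative
homology and toric K-theory is a known feature of mirror symmetry
\cite{Abo,Iri}, and we prove directly the version that we need. Invariant
Morse approximations for real actions go back to Roberts \cite{Rob}. We know
the idea of detecting permutation characters in the rational cohomology of
toric varieties through mirror critical points from recent work of T.~Gui
and collaborators.

\subsection{Layout}

The quotients $X$ and $Y$ are compared in \S\ref{S2}. The topological model
of $K_0(Y)$ is built in \S\ref{S3}, and \eqref{key} is proved in \S\ref{S4}.
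The main theorems are deduced in \S\ref{S5}.

\section{GIT quotients of vector spaces}\label{S2}

In this section, we fix notation and express the Grothendieck group of a
nonabelian quotient through that of the abelian quotient.

\subsection{Admissible triples and their symmetries}

Let $G\subset\GL(V)$ be a connected reductive group with maximal torus $T$,
character lattice $\Lambda$ and Weyl group $W$. Fix a set $\Phi^+$ of
positive roots, with half sum $\rho$. We index the weights $\beta_i$ of $V$
by
\[
I=\{(\mu,j)\mid \mu\in\Lambda,\ 1\le j\le\dim V_\mu\},\qquad
\beta_{(\mu,j)}=\mu,\qquad N=|I|.
\]
As $T$ acts faithfully, the map $\beta:\ZZ^I\to\Lambda$,
$a\mapsto\sum a_i\beta_i$, is surjective. Let $L$ be its kernel and let
$r=\operatorname{rank}L$. Let $\theta$ be a character of $G$, and let
$V_G^{ss}\subset V_T^{ss}$ be the $\theta$-semistable loci for $G$ and $T$.

\begin{definition}
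The triple $(V,G,\theta)$ is \emph{admissible} if $V_G^{ss}\ne\emptyset$ and
\begin{enumerate}
\item[(A1)] the weights $\beta_i$ lie in an open half space of $\Lambda_\RR$;
\item[(A2)] every set of weights whose convex cone contains $\theta$ spans
$\Lambda_\RR$.
\end{enumerate}
\end{definition}

We assume that $(V,G,\theta)$ is admissible. Condition (A1) says that
$\CC[V]^T=\CC$. Condition (A2) says that semistable points are stable for
$T$, and hence for $G$ by the Hilbert-Mumford criterion. Therefore
\[
X=[V_G^{ss}/G]\quad\text{and}\quad Y=[V_T^{ss}/T]
\]
are smooth Deligne-Mumford stacks with projective coarse spaces. We write
$K_0^\num(X)$ for the quotient of $K_0(X)$ by the kernel of the pairing
$(a,b)\mapsto\chi(X,ab)$.

Let $\Gamma$ be the group of automorphisms of the root datum of $(G,T)$ which
preserve $\Phi^+$, $\theta$ and the multiset of weights. It is finite because
the weights generate $\Lambda$. An element of $\GL(V)$ which normalizes $G$
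and fixes $\theta$ acts on $X$. After multiplication by an element of $G$, it
also preserves $T$ and $\Phi^+$, so it acts on the representation ring
$R(G)=\ZZ[\Lambda]^W$ through an element of $\Gamma$.

The group $\tW=W\rtimes\Gamma$ acts on $\Lambda$ and $\ft$. It acts on $I$
through the first entry, and hence on $L$. We denote by $\det(w)=\pm1$ the
determinant of $w\in\tW$ on $L$. The \emph{shifted action} of $\tW$ on
$\ZZ[\Lambda]$ is
\begin{equation}\label{dot}
w\cdot e^\mu=e^{w(\mu+\rho)-\rho}.
\end{equation}
Since $\Gamma$ fixes $\rho$, the shifted and linear actions of $\Gamma$
coincide.

\subsection{The abelian quotient}

Consider the polytope and the simplicial complex
\[
P=\{x\in\RR^I_{\ge0}\mid\beta x=\theta\},\qquad
\Sigma=\{J\subset I\mid \text{some }x\in P\text{ vanishes on }J\}.
\]

\begin{lemma}\label{toric}
\begin{enumerate}
\item For $J\in\Sigma$, the projection $L_\RR\to\RR^J$ is surjective, and $J$
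is the exact zero set of a point of $P$. Hence $P$ is a simple polytope of
dimension $r$, and $\Sigma$ is an $(r-1)$-sphere on whose orientation $\tW$
acts by $\det$.
\item $K_0(Y)=\ZZ[\Lambda]\big/
\big(\prod_{i\in J}(1-e^{\beta_i})\mid J\notin\Sigma\big)$.
In particular, the linear and shifted actions descend to $K_0(Y)$.
\item The pairing $\chi(Y,ab)$ on $K_0(Y)$ has no kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A2), the weights $\beta_i$ with $i\notin J$ span $\Lambda_\RR$, which
gives the surjectivity. If $x\in P$ has zero set $J'\supset J$, add to it a
small positive multiple of a vector in $L_\RR$ which is $0$ on $J$ and $1$ on
$J'-J$. Thus $\Sigma$ is the boundary complex of the polytope dual to $P$,
and $\tW$ acts on $P$ by affine maps whose linear parts act on $L_\RR$.

(2) The unstable locus is the union of the coordinate subspaces
$\{v_i=0\text{ for }i\in J\}$ with $J\notin\Sigma$. Apply the localization
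sequence to $K_0^T(V)=\ZZ[\Lambda]$ and use the Koszul resolutions of these
subspaces.

(3) The stack $Y$ is a projective toric orbifold, so it has a full
exceptional collection by Kawamata's theorem \cite{Kaw}. The classes of its
members form a basis of $K_0(Y)$ in which the Euler form is unitriangular.
\end{proof}

\subsection{Abelianization}

Let $\delta=\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})$, and let $\cA$ be the
operator \eqref{antisym} for the shifted action. The map
$R(G)=K_0^G(V)\to K_0(X)$ is surjective, and we use the same letter for an
element and its image.

\begin{proposition}\label{abel}
The action of $\Gamma$ on $R(G)$ descends to $K_0^\num(X)$, and
$f\mapsto\delta f$ induces an isomorphism of $\Gamma$-modules
\[
K_0^\num(X)\cong\cA K_0(Y).
\]
\end{proposition}

\begin{proof}
Let $U$ be a representation of $G$. Then $\chi(X,U\otimes\theta^k)$ is a
quasi-polynomial in $k\in\ZZ$. By Serre's theorem on finitely generated
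graded modules, it equals $\dim(\CC[V]\otimes U\otimes\theta^k)^G$ for
$k\gg0$. In the same way,
\[
\chi(Y,e^{\mu+k\theta})=\#\{a\in\ZZ_{\ge0}^I\mid\beta a=\mu+k\theta\}
\quad\text{for }k\gg0,
\]
so $\chi(Y,-)$ is invariant under the linear action of $\tW$. By the Weyl
character formula, the multiplicity of the trivial representation in
$f\in R(G)$ is the coefficient of $e^0$ in $\delta f$. We apply this to each
graded piece of $\CC[V]\otimes U\otimes\theta^k$. By (A1), only finitely many
pieces contribute. Comparing the two quasi-polynomials at $k=0$, we get
\begin{equation}\label{integ}
\chi(X,f)=\chi(Y,\delta f)\quad\text{for }f\in R(G).
\end{equation}

If $\delta f=0$ in $K_0(Y)$, then $f$ is numerically trivial on $X$ by
\eqref{integ}. Conversely, suppose that $f$ is numerically trivial, and let
$\mu\in\Lambda$. Write $a_\nu=\sum_{w\in W}\sgn(w)e^{w\nu}$, so that
$\delta=e^{-\rho}a_\rho$. For the linear action, we have
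\[
\sum_{w\in W}w(\delta e^\mu)=a_\rho a_{\mu-\rho}
=g\,a_\rho a_{-\rho}=g\sum_{w\in W}w(\delta),
\]
where $g=a_{\mu-\rho}/a_{-\rho}$ lies in $R(G)$ by the Weyl character
formula. Multiplying by $f$ and using the invariance of $\chi(Y,-)$, we find
\[
\chi(Y,\delta fe^\mu)=\chi(Y,\delta fg)=\chi(X,fg)=0.
\]
By Lemma \ref{toric} (3), $\delta f=0$ in $K_0(Y)$. So $K_0^\num(X)$ is
isomorphic to the image of $\delta R(G)=\cA\ZZ[\Lambda]$ in $K_0(Y)$. The
assertions about $\Gamma$ follow because $\Gamma$ fixes $\delta$.
\end{proof}

\section{$K_0(Y)$ as a relative homology group}\label{S3}

In this section, we construct a pair of spaces with a $\tW$-action whose
homology is $K_0(Y)$ with the shifted action. We assume $r\ge1$.

\subsection{The mirror torus}

Throughout \S\ref{S3} and \S\ref{S4}, we use the constants and the disc
\[
\e=\frac1{20N^2},\qquad C=\log\frac1\e,\qquad
\Omega=\{z\in\CC\mid|z-1|<1+\e\}.
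\]
Note that $\Omega$ contains $\{|z|<\e\}$, and that $\re z>-\e$ and $|z|<3$ on
$\Omega$.

\begin{lemma}\label{poly}
There is $\kappa>0$ such that the following hold for all large $R$.
\begin{enumerate}
\item If $x\in\RR^I$, $\beta x=R\theta$ and $x_i\ge-C$ for all $i$, then
$\{i\mid x_i\le\kappa R\}\in\Sigma$.
\item If $J\in\Sigma$ and $s\in[-C,C]^J$, then there is $x\in\RR^I$ with
$\beta x=R\theta$, $x_i=s_i$ for $i\in J$ and $x_i>C$ for $i\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there is a sequence of counterexamples with $\kappa\to0$,
$R\to\infty$ and the same set $J\notin\Sigma$. The vectors $x/R$ are bounded
by (A1), and a limit point lies in $P$ and vanishes on $J$. This is a
contradiction. For (2), take $p\in P$ with zero set exactly $J$, and add to
$Rp$ a bounded vector of $L_\RR$ which restricts to $s$. Both exist by Lemma
\ref{toric} (1).
\end{proof}

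We take $R$ so large that Lemma \ref{poly} holds and $\kappa R\ge C$. Let
\[
\widetilde Z=\{(x,y)\in\RR^I\times\RR^I\mid
\beta x=R\theta,\ \beta y=-\rho\},
\]
and let $Z\subset(\CC^*)^I$ be its image under
$u_i=\exp(-x_i+2\pi\sqrt{-1}\,y_i)$. Then $Z$ is a coset of the subtorus
$L\otimes\CC^*$, and $\widetilde Z\to Z$ is a covering with group $L$.

For $w\in\tW$, choose $m\in\ZZ^I$ with $\beta m=w\rho-\rho$. The map
\begin{equation}\label{lift}
(x,y)\longmapsto(wx,wy+m)
\end{equation}
preserves $\widetilde Z$. Hence $\tW$ acts on $Z$ by permuting the
coordinates $u_i$. We define invariant subsets
\[
E=Z\cap\Omega^I,\qquad \overline E=Z\cap\overline\Omega^I,\qquad
A_c=\{u\in E\mid\re u_i>c\text{ for some }i\}.
\]
By (A1), $\overline E$ is compact. We write $\widetilde E$ and
$\widetilde A_c$ for the preimages in $\widetilde Z$.

\subsection{A simplicial model}

Let $\widehat\Sigma$ be the simplicial complex whose faces are the sets
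$\{(i,k_i)\mid i\in J\}\subset I\times\ZZ$, for $J\in\Sigma$ and
$k\in\ZZ^J$. Each $a\in\ZZ^I$ gives a copy $\Sigma_a\subset\widehat\Sigma$ of
the sphere $\Sigma$, with vertices $(i,a_i)$. We fix an orientation of
$\Sigma$.

\begin{lemma}\label{inflate}
The reduced homology of $\widehat\Sigma$ is concentrated in degree $r-1$, and
$t^a\mapsto[\Sigma_a]$ induces an isomorphism
\[
\ZZ[t_i^{\pm1}\mid i\in I]\Big/
\Big(\prod_{i\in J}(1-t_i)\ \Big|\ J\notin\Sigma\Big)
\cong\widetilde H_{r-1}(\widehat\Sigma).
\]
\end{lemma}

\begin{proof}
Let $D_J=\ZZ[t_i^{\pm1}\mid i\in J]$. The augmented chain complex of
$\widehat\Sigma$ is $\bigoplus_{J\in\Sigma}D_J$, and its differential is the
alternating sum of the substitutions $t_i=1$. We have
\[
D_J=\bigoplus_{K\subset J}\fa_K,\qquad \fa_K=D_K\prod_{i\in K}(1-t_i).
\]
The substitution $t_i=1$ is zero on $\fa_K$ if $i\in K$ and is the identity
otherwise. So the complex is the direct sum, over $K\in\Sigma$, of $\fa_K$
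tensored with the augmented chain complex of $\Sigma$ modulo the faces not
containing $K$. The latter computes the local homology of the sphere $\Sigma$
at an interior point of $K$, or its reduced homology if $K=\emptyset$. In
both cases it is $\ZZ$ in degree $r-1$, generated by the fundamental cycle.

Thus $\widetilde H_*(\widehat\Sigma)=\bigoplus_{K\in\Sigma}\fa_K$, and
$t^a\mapsto[\Sigma_a]$ is the projection of $D_I$ onto these summands. Its
kernel $\bigoplus_{K\notin\Sigma}\fa_K$ is the stated ideal.
\end{proof}

\begin{proposition}\label{model}
For $\e\le c\le1$, there is an isomorphism of $\tW$-modules
\[
H_r(E,A_c)\otimes\det\cong K_0(Y),
\]
where $K_0(Y)$ has the shifted action. For $\e\le c'\le c\le1$, the map
$H_*(E,A_c)\to H_*(E,A_{c'})$ is an isomorphism.
\end{proposition}

\begin{proof}
The set $\widetilde A_c$ is covered by the open sets
\[
U_{i,k}=\{(x,y)\in\widetilde E\mid\re u_i>c,\ |y_i-k|<\tfrac14\},
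\qquad (i,k)\in I\times\ZZ,
\]
and $U_{i,k}\cap U_{i,k'}=\emptyset$ for $k\ne k'$. For $J\subset I$ and
$k\in\ZZ^J$, let $U_{J,k}=\bigcap_{i\in J}U_{i,k_i}$, with the convention
that this is $\widetilde E$ for $J=\emptyset$. On $U_{J,k}$ we have
$|x_i|\le C$ for $i\in J$. By Lemma \ref{poly} (1), $U_{J,k}$ is empty unless
$J\in\Sigma$.

Let $J\in\Sigma$. The arguments of the points of $\Omega\cap\{\re z>c\}$ form
an interval $(-2\pi\tau,2\pi\tau)$ with $0<\tau<1/4$. By Lemma \ref{poly}
(2), the projection $(x,y)\mapsto y$ maps $U_{J,k}$ onto
\[
\{y\mid\beta y=-\rho,\ |y_i-k_i|<\tau\text{ for }i\in J\}.
\]
This set is convex, and it is nonempty by Lemma \ref{toric} (1). The fibers
are convex too, since for fixed $y$ each defining condition confines one
$x_i$ to an interval. As $U_{J,k}$ is open, a partition of unity gives a
continuous section, onto which $U_{J,k}$ retracts linearly. Hence $U_{J,k}$
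is contractible.

So $\widetilde E$ is contractible and $\{U_{i,k}\}$ is a good cover of
$\widetilde A_c$ with nerve $\widehat\Sigma$. We obtain isomorphisms
\[
H_j(\widetilde E,\widetilde A_c)\cong\widetilde H_{j-1}(\widehat\Sigma),
\]
which are compatible with decreasing $c$ and with homeomorphisms permuting
the cover. The spectral sequence of the covering now gives the last
assertion. By Lemma \ref{inflate}, it also shows that $H_r(E,A_c)$ is the
group of $L$-coinvariants of $\widetilde H_{r-1}(\widehat\Sigma)$.

The map \eqref{lift} sends $U_{i,k}$ to $U_{wi,k+m_{wi}}$. Hence it sends
$[\Sigma_a]$ to $\det(w)[\Sigma_{wa+m}]$. Taking $w=1$, we see that $m\in L$
acts as multiplication by $t^m$. By Lemma \ref{toric} (2), the substitution
$t_i\mapsto e^{\beta_i}$ identifies the coinvariants with $K_0(Y)$. A general
$w$ then acts by $e^\mu\mapsto\det(w)e^{w\mu+w\rho-\rho}$, which is
\eqref{dot} twisted by $\det$.
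\end{proof}

\section{A permutation basis for the shifted action}\label{S4}

This section is devoted to the following theorem.

\begin{theorem}\label{torus}
There is a finite $\tW$-invariant subset $B\subset\ft$ such that $K_0(Y)$,
with the shifted action, is isomorphic to $\ZZ[B]$.
\end{theorem}

If $r=0$, then $Y$ is a point and we take $B=\{0\}$. So we keep the
assumption $r\ge1$. The tangent spaces of $Z$ are
\begin{equation}\label{tangent}
T_uZ=\{(m_iu_i)_{i\in I}\mid m\in L_\CC\}\cong L_\CC,
\end{equation}
and this identification is equivariant for the stabilizer of $u$.

\subsection{Three lemmas}

The first lemma controls the boundary of $E$. For $u\in\overline E$, let
$I(u)=\{i\mid|u_i|\ge\e\}$.

\begin{lemma}\label{vector}
If $R$ is large enough, then for every $u\in\overline E$ there is
$v\in T_uZ$ such that
\[
v_i=1-u_i\ \text{ for }i\in I(u),\qquad \sum_{i\notin I(u)}|v_i|<\e.
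\]
\end{lemma}

\begin{proof}
The set $J=\{i\mid|u_i|\ge e^{-\kappa R}\}$ contains $I(u)$, and it belongs
to $\Sigma$ by Lemma \ref{poly} (1). By Lemma \ref{toric} (1), there is
$m\in L_\CC$ with $m_i=(1-u_i)/u_i$ on $I(u)$ and $m_i=0$ on $J-I(u)$. These
values have modulus at most $2/\e$, so we can choose $m$ with norm bounded
independently of $u$ and $R$. Put $v_i=m_iu_i$. Then
$|v_i|=O(e^{-\kappa R})$ for $i\notin J$.
\end{proof}

We fix such an $R$ from now on.

\begin{lemma}\label{morse}
Let $\cP$ be the space of $\tW$-invariant polynomials on $\CC^I$ of degree at
most $D$. If $D$ is large, then the polynomials whose restriction to $Z$ has
only nondegenerate critical points are dense in $\cP$.
\end{lemma}

\begin{proof}
Take $D$ so large that polynomials of degree at most $D$ realize arbitrary
$2$-jets at any $|\tW|$ distinct points. Let $H\subset\tW$ be a subgroup, and
let $Z_H\subset Z$ be the locus of points with stabilizer exactly $H$. If it
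is nonempty, it is smooth of dimension $s=\dim L_\CC^H$.

Let $p\in Z_H$. By interpolating on the orbit of $p$ and averaging, we see
that every $H$-invariant $2$-jet on $Z$ at $p$ comes from $\cP$. So the
elements of $\cP$ which are critical at $p$ form a subspace of codimension
$s$. Since the representation $L_\CC$ is defined over $\RR$, it carries an
invariant nondegenerate quadratic form. Hence the elements with a degenerate
critical point at $p$ form a proper closed subvariety of that subspace. The
variety of pairs $(p,F)\in Z_H\times\cP$ with $p$ a degenerate critical point
of $F|_Z$ therefore has dimension less than $\dim\cP$. As there are finitely
many $H$, the lemma follows.
\end{proof}

\begin{lemma}\label{split}
Every extension of a permutation module of a finite group by a permutation
module splits.
\end{lemma}

\begin{proof}
By Shapiro's lemma, the group of extensions is a direct sum of groups
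$H^1(H,\ZZ)=\mathrm{Hom}(H,\ZZ)=0$ for finite groups $H$.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}

By Lemma \ref{morse}, we can choose an invariant polynomial
\[
F=\sum_{i\in I}u_i+g
\]
such that $F|_Z$ has only nondegenerate critical points and, on
$\overline\Omega^I$,
\begin{enumerate}
\item[(a)] $|g|<\e$ and $\sum_i|\partial_ig|<\e/2$;
\item[(b)] the map $u\mapsto(u_i\partial_ig)_{i\in I}$ has Lipschitz constant
less than $1$.
\end{enumerate}
Let $h=\re F|_Z$ and $E^c=\{u\in E\mid h(u)>c\}$. Let $B$ be the set of
critical points of $h$ in $\overline E\cap\{h\le1/2\}$. It is finite and
$\tW$-invariant.

\subsubsection{The embedding of $B$ into $\ft$}
By \eqref{tangent}, a point $u\in Z$ is critical if and only if the vector
$(u_i\partial_iF)_{i}$ annihilates $L$. This means that
\[
u_i+u_i\partial_ig(u)=\beta_i(\xi)\quad\text{for all }i\in I,
\]
for a unique $\xi=\xi(u)\in\ft$. The map $\xi:B\to\ft$ is equivariant, and it
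is injective by (b). It remains to show that $K_0(Y)\cong\ZZ[B]$.

\subsubsection{A gradient-like flow}
Let $u\in\overline E$ with $I(u)\ne\emptyset$, and let $v$ be given by Lemma
\ref{vector}. Then $|v_i|\le2$ for all $i$, so (a) gives
\begin{equation}\label{increase}
dh(v)\ \ge\ \sum_{i\in I(u)}(1-\re u_i)-2\e
\ \ge\ 1-h(u)-(N+3)\e\ \ge\ \tfrac45-h(u).
\end{equation}
Moreover, if $u_i\in\partial\Omega$, then $i\in I(u)$ and $v_i$ points to the
center of $\Omega$.

By \eqref{increase}, every $p\in B$ has $I(p)=\emptyset$. Hence
\begin{equation}\label{values}
B\subset E\quad\text{and}\quad h(p)<(N+1)\e<\frac1{8N}\ \text{ for }p\in B.
\end{equation}
We extend each of the above vectors $v$ to a small neighborhood of $u$, and
we take the gradient of $h$ on the open set $\{I(u)=\emptyset\}\subset E$. A
partition of unity yields a smooth vector field near $\overline E$ such that
\begin{itemize}
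\item its $i$-th component points strictly into $\Omega$ wherever
$u\in\overline E$ and $u_i\in\partial\Omega$;
\item it strictly increases $h$ on $(\overline E\cap\{h\le1/2\})-B$;
\item it is the gradient of $h$ near $B$.
\end{itemize}
Its forward flow exists for all time and preserves both $E$ and the compact
set $\overline E$.

\subsubsection{Morse theory}
With this flow, the deformation lemmas of Morse theory (see
\cite[Chapter I]{Cha}) apply to the sets $E^c$ for $c\le1/2$. Thus, if
$a<b\le1/2$ are regular values and $(a,b)$ contains at most one critical
value, then
\begin{equation}\label{local}
H_*(E^a,E^b)\cong\bigoplus_{p\in B,\ a<h(p)<b}C_*(p),
\end{equation}
where $C_*(p)$ is the local homology of $\{h\ge h(p)\}$ at $p$. The
isomorphism is obtained from inclusions of invariant sets and excision, so it
is $\tW$-equivariant.

Let $H$ be the stabilizer of $p\in B$. Choose an $H$-invariant Hermitian
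metric on $T_pZ$, and let $T^+$ be the sum of the positive eigenspaces of the
Hessian of $h$. Since the Hessian is the real part of a nondegenerate complex
quadratic form,
\[
L_\CC\cong T_pZ=T^+\oplus\sqrt{-1}\,T^+.
\]
So $\dim_\RR T^+=r$, and $w\in H$ acts on $T^+$ with determinant $\det(w)$.
Therefore $C_*(p)$ is $\ZZ$ in degree $r$, and $H$ acts on it by $\det$.

It follows that \eqref{local} is concentrated in degree $r$. After tensoring
with $\det$, it is the permutation module on the critical points involved.
The long exact sequences of triples now give a filtration of
$H_r(E,E^{1/2})\otimes\det$ by submodules with these permutation modules as
quotients. By Lemma \ref{split},
\begin{equation}\label{perm}
H_r(E,E^{1/2})\otimes\det\cong\ZZ[B].
\end{equation}

\subsubsection{Comparison with $A_c$}
Since $\re u_i>-\e$ and $|g|<\e$ on $E$, we have invariant subsets
\[
E^{1/2}\ \subset\ A_{1/(4N)}\ \subset\ E^{1/(8N)}\ \subset\ A_{1/(16N^2)}.
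\]
Consider the three induced maps on $H_r(E,-)$. The composition of the first
two is an isomorphism by \eqref{values} and \eqref{local}. The composition of
the last two is an isomorphism by Proposition \ref{model}. Hence all three
maps are isomorphisms. Now \eqref{perm} and Proposition \ref{model} give
$K_0(Y)\cong\ZZ[B]$, and Theorem \ref{torus} is proved.\qed

\section{Representations on the Grothendieck groups of nonabelian quotients}
\label{S5}

Combining Proposition \ref{abel} and Theorem \ref{torus}, we arrive at our
main result.

\begin{theorem}\label{main}
Let $(V,G,\theta)$ be an admissible triple and let $X=[V_G^{ss}/G]$. There is
a finite $\Gamma$-invariant set $B_X\subset\ft/W$ of regular orbits such that
\[
K_0^\num(X)\cong\ZZ[B_X]
\]
as $\Gamma$-modules.
\end{theorem}

\begin{proof}
Let $\{e_\xi\}_{\xi\in B}$ be the basis of $K_0(Y)$ given by Theorem
\ref{torus}. The polynomial $\Delta=\prod_{\alpha\in\Phi^+}\alpha$ on $\ft$
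is fixed by $\Gamma$, and $W$ acts on it by $\sgn$.

If $\Delta(\xi)=0$, then a reflection fixes $\xi$, and so $\cA e_\xi=0$. If
$\Delta(\xi)\ne0$, then $\sgn$ is trivial on the stabilizer of $\xi$ in $W$,
and so $\cA e_\xi\ne0$. Choose any function $\sigma:\CC^*\to\{\pm1\}$ with
$\sigma(-z)=-\sigma(z)$, and put
\[
b_\xi=\sigma(\Delta(\xi))\,\cA e_\xi\quad\text{for }\xi\in B,\
\Delta(\xi)\ne0.
\]
Replacing $\xi$ by $w\xi$ with $w\in W$ multiplies both factors by $\sgn(w)$.
So $b_\xi$ depends only on the class of $\xi$ in
$B_X=\{\xi\in B\mid\Delta(\xi)\ne0\}/W$. The elements $b_\xi$ span
$\cA K_0(Y)$, and those for distinct orbits have disjoint supports. Hence they
form a basis. Finally, each $\gamma\in\Gamma$ commutes with $\cA$ and fixes
$\Delta$, so $\gamma b_\xi=b_{\gamma\xi}$. We conclude by Proposition
\ref{abel}.
\end{proof}

\subsection{Quiver moduli spaces}

Let $Q$ be a finite quiver with vertex set $Q_0$. We allow loops and oriented
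cycles. A \emph{coloring} is a map from $Q_0$ to a set.

\begin{theorem}\label{quiver}
Let $d$ be $\theta$-coprime and let $\cM=\cM^\theta(Q,d)$. Then
\[
K_0(\cM)\cong\bigoplus_j\ZZ[\Gamma_Q/H_j]
\]
as $\Gamma_Q$-modules, where each $H_j$ is the stabilizer of a coloring of
$Q_0$.
\end{theorem}

\begin{proof}
We may assume $\cM\ne\emptyset$.

\emph{Case 1: $Q$ has no oriented cycles.} Let $V$ be the space of
representations and let $G=\prod_a\GL_{d_a}/\CC^*$. By \cite{Kin}, $G$ acts
freely on $V_G^{ss}$ with quotient $\cM$. In particular $G\subset\GL(V)$.

The weights of $V$ are $\varepsilon_{b,j}-\varepsilon_{a,i}$ for the arrows
$a\to b$, where $\varepsilon_{a,i}$ are the standard characters. As $Q$ has
no oriented cycles, (A1) holds. A set of weights can be viewed as a graph on
the pairs $(a,i)$, and it spans $\Lambda_\RR$ if the graph is connected. If
$\theta$ lies in its span, then each connected component gives a dimension
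vector $0<e\le d$ with $\theta(e)=0$. By coprimality the graph is connected,
so (A2) holds.

By a theorem of King and Walter \cite{KW}, the Chow ring of $\cM$ is a free
abelian group, numerical and rational equivalence agree on it, and the cycle
map to $H^*(\cM,\ZZ)$ is an isomorphism. By the Riemann-Roch theorem,
$K_0(\cM)$ is then torsion free and equal to $K_0^\num(\cM)$. So Theorem
\ref{main} applies, through the natural homomorphism $\Gamma_Q\to\Gamma$.

A point of $\ft/W$ is a family $(\xi_a)_{a\in Q_0}$, where $\xi_a$ is a
multiset of $d_a$ complex numbers and the sum of all these numbers is zero.
Its stabilizer in $\Gamma_Q$ is that of the coloring $a\mapsto\xi_a$.

\emph{Case 2: $Q$ is arbitrary.} Let $\CC^*$ act on $\cM$ by scaling all
arrows. This action commutes with $\Gamma_Q$. The variety $\cM$ is smooth,
and it is projective over an affine quotient which $\CC^*$ contracts to a
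point. So every point of $\cM$ has a limit as $t\to0$.

Let $\widehat Q$ be the quiver with vertex set $Q_0\times\ZZ$ and with arrows
$(a,l)\to(b,l+1)$ for each arrow $a\to b$. By \cite{Wei,BF}, the fixed locus
is the disjoint union of the spaces
$F_{\hat d}=\cM^\theta(\widehat Q,\hat d)$, where $\hat d$ runs over the
dimension vectors with $\sum_l\hat d_{a,l}=d_a$, up to translation in $l$. We
normalize $\hat d$ so that the smallest $l$ in its support is $0$. Then
$\Gamma_Q$ permutes the $\hat d$, and the stabilizer of $\hat d$ acts on
$F_{\hat d}$ through automorphisms of $\widehat Q$.

Each $\hat d$ is $\theta$-coprime and $\widehat Q$ has no oriented cycles, so
Case 1 applies to $F_{\hat d}$. Thus, for every invariant set of $\hat d$,
the module $\bigoplus K_0(F_{\hat d})$ has a permutation basis indexed by
pairs $(\hat d,\xi)$. The stabilizer of such a pair is that of the coloring
$a\mapsto(\xi_{a,l})_{l\in\ZZ}$.

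The attracting sets of the $F_{\hat d}$ are affine bundles which form a
filtrable decomposition of $\cM$ \cite{BB}. Let $\cM_0=\emptyset$, and let
$\cM_j$ be the union of $\cM_{j-1}$ and all attracting sets which are closed
in $\cM-\cM_{j-1}$. This is a finite filtration by invariant closed subsets.
For the Grothendieck groups of coherent sheaves, we have equivariant exact
sequences
\begin{equation}\label{loc}
K_0(\cM_{j-1})\longrightarrow K_0(\cM_j)\longrightarrow
\bigoplus_{F_{\hat d}\subset\cM_j-\cM_{j-1}}K_0(F_{\hat d})\longrightarrow0.
\end{equation}
Since the $F_{\hat d}$ have no odd cohomology, the corresponding sequences in
rational Borel-Moore homology are short exact. By induction on $j$, the
Riemann-Roch map $K_0(\cM_j)_\QQ\to H_*^{BM}(\cM_j,\QQ)$ is an isomorphism.
So the first map in \eqref{loc} is injective after tensoring with $\QQ$. Its
source is torsion free by induction, and hence it is injective. By Lemma
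\ref{split}, all the sequences \eqref{loc} split, and therefore
$K_0(\cM)\cong\bigoplus_{\hat d}K_0(F_{\hat d})$.
\end{proof}

\subsection{Configurations of points and subspaces}

For a partition $\lambda$ of $n$, let $S_\lambda\subset S_n$ be the Young
subgroup. The Frobenius characteristic of $\QQ[S_n/S_\lambda]$ is the
complete symmetric function $h_\lambda$.

\begin{corollary}\label{young}
Let $0<k<m$ and $\gcd(kn,m)=1$, and let $\cM=\Gr(k,m)^n\git\PGL_m$ with the
symmetric linearization. There are integers $c_\lambda\ge0$ such that
\[
K_0(\cM)\cong\bigoplus_{\lambda\vdash n}
\ZZ[S_n/S_\lambda]^{\oplus c_\lambda}
\quad\text{and}\quad
\mathrm{ch}\,H^*(\cM,\QQ)=\sum_{\lambda\vdash n}c_\lambda h_\lambda.
\]
\end{corollary}

\begin{proof}
Let $Q$ have vertices $0,1,\dots,n$ and one arrow $j\to0$ for each $j\ge1$.
Then $\cM=\cM^\theta(Q,d)$ for $d=(m,k,\dots,k)$ and
$\theta(e)=kn\,e_0-m\sum_{j\ge1}e_j$. If $0\le e\le d$ and $\theta(e)=0$,
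then $m$ divides $e_0$, and so $e=0$ or $e=d$. Thus Theorem \ref{quiver}
applies. The stabilizer of a coloring in $S_n$ is conjugate to a Young
subgroup. The second formula follows because the Chern character identifies
$K_0(\cM)_\QQ$ with $H^*(\cM,\QQ)$.
\end{proof}

\begin{example}
Let $k=1$ and $m=2$, and let $n\ge3$ be odd. The torus $Z$ has coordinates
$u_j,u_j'$ for $1\le j\le n$, and equations
\[
u_ju_j'=q,\qquad \prod_ju_j=\prod_ju_j'=q',
\]
where $q$ is small and $q'^2=q^n$. A point is critical for
$\sum_j(u_j+u_j')$ if and only if $s=u_j-u_j'$ is independent of $j$, and
then $\Delta=\pm s$. So each $u_j$ equals $z$ or $-q/z$ for some $z$, and we
may assume that the second value is taken $i<n/2$ times. The remaining
equation is $z^{n-2i}(-q)^i=q'$. It has $n-2i$ solutions. None of them has
$z^2=-q$, and exactly one has $s=0$.

In logarithmic coordinates, the Hessian is $(z+q/z)\sum_j\pm t_j^2$ on
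$\{\sum t_j=0\}$, with $i$ minus signs. It is nondegenerate since $n\ne2i$,
so no perturbation is needed. The Weyl group sends $z$ to $q/z$, and we get
\[
K_0\big((\PP^1)^n\git\PGL_2\big)\cong\bigoplus_{0\le i<n/2}
\ZZ[S_n/(S_{n-i}\times S_i)]^{\oplus\frac{n-1-2i}{2}}.
\]
For $n=5$, this is the module $\ZZ^2\oplus\ZZ[S_5/S_4]$ of rank $7$ for the
quintic del Pezzo surface.
\end{example}

\begin{remark}\label{graded}
Theorem \ref{quiver} has no analogue for a single cohomological degree. Let
$Q$ be the complete bipartite quiver with three sources and two sinks. Take
$d=(1,\dots,1)$, and let $\theta$ be $-2$ at the sources and $3$ at the
sinks. Then $\cM$ is the del Pezzo surface of degree $6$, and
$\Gamma_Q=S_3\times S_2$ acts on
$H^2(\cM,\QQ)=\ker(\QQ^3\oplus\QQ^2\to\QQ)$. An element of order $6$ has
trace $-1$, so $H^2(\cM,\QQ)$ is not a permutation representation.
\end{remark}

\end{document}
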